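# A SHORT PROOF OF THE STABILITY CRITERION FOR THRESHOLD AR-ARCH MODELS

Claude

*Autonomous unpublished manuscript*

Cline and Pu (2004) computed the Lyapounov exponent of a threshold AR-ARCH model from a Markov chain on the unit sphere and showed that its sign decides between geometric ergodicity and transience. We give a short proof of this result. The model is compared with its homogeneous version in total variation rather than along sample paths, so the test function need not be continuous anywhere.

The thresholds then play no part in the argument, and the hypothesis that they are hyperplanes can be dropped.

**1. Introduction.** Threshold models allow the conditional mean and the volatility of a time series to jump between regimes, and the jumps make it hard to say exactly when a stationary version exists. We consider

$$\xi_t=a(X_{t-1})+b(X_{t-1})e_t,\qquad X_t=(\xi_t,\ldots,\xi_{t-p+1}),\tag{1.1}$$

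with Borel functions $a,b$ on $\mathbb R^p$ and i.i.d. errors $e_t$.

For ordinary ARCH and GARCH models, products of i.i.d. random matrices settle the question [Bougerol and Picard (1992)]. For nonlinear models one usually obtains sufficient conditions [e.g., Meitz and Saikkonen (2008)]. A sharp condition for (1.1) is due to Cline and Pu (2004), cited below as CP. Their piggyback method corrects $\log\|x\|$ by a function $\nu$ of the direction of $x$, obtained from a homogeneous version of the model. Cline (2007a) extends the method to AR-GARCH recursions, and Cline (2007b) treats numerical evaluation. We have not had access to these two later papers, and our comparisons are with CP.

CP drive the model and its homogeneous version with the same error. The resulting directions are close but unequal, so $\nu$ must be continuous where they fall. This accounts for most of the length of their proof. They enlarge the set of thresholds, show that three processes stay away from it, and carry continuity through conditional expectations (their Lemmas 5.4–5.8). We observe that the two *transition laws* are close in total variation. A measurable $\nu$ is then enough, and all of this work can be omitted.

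The other ingredients are known. From CP we take the collapsed process, the form of the test function, the density bound in Lemma 4.1, and the device of running the chain for a few steps before evaluating a test function. The separation of radius and direction goes back to Khasminskii (1967). Correcting a test function by a solution of Poisson's equation is standard for walks on a half strip [see Lo and Wade (2017)], and exponentiating an additive drift is standard as well [Hajek (1982)]. Smoothing by the noise has long replaced continuity in proofs that compact sets are small [Bhattacharya and Lee (1995) and Attali (2004)]. Here it does so in the drift condition.

Write $\langle x\rangle=1+\|x\|$, let $\Theta$ be the Euclidean unit sphere, and let $\mathbb R^p_\#$ be the set of points with no zero coordinate. The following assumptions are in force throughout.

ASSUMPTION A.1. The errors have a density $f$ with a positive lower bound on each bounded set. The function $b$ has positive upper and lower bounds on each bounded set.

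ASSUMPTION A.2. $L=\sup_u(1+|u|)f(u)$ is finite, and so is $E|e_1|^{r_0}$ for some $r_0>0$.

ASSUMPTION A.3. The function $(|a(x)|+b(x))/\langle x\rangle$ is bounded.

ASSUMPTION A.4. There are functions $a^*,b^*$, positively homogeneous of degree one and bounded on $\Theta$, such that $a-a^*$ and $b-b^*$ are $o(\|x\|)$ as $\|x\|\to\infty$.

ASSUMPTION A.5. The function $\max(|a^*|,b^*)$ has a positive lower bound on $\Theta$, and $b^*$ has one on each compact subset of $\mathbb R^p_\#$.

These are Assumptions A.1–A.5 of CP, with their standing normalization $x_*=0$. They state A.5 only for $p>1$ and take $b^*(\pm1)>0$ in their example of order one. Example 3.2 deals with the remaining cases of order one. We do not need their Assumption A.6, that $a^*$ and $b^*$ are continuous off finitely many hyperplanes.

The *homogeneous process* $X_t^*=(\xi_t^*,\ldots,\xi^*_{t-p+1})$ is defined on $\mathbb R^p\setminus\{0\}$ by (1.1) with $a^*,b^*$ in place of $a,b$. By homogeneity, the *collapsed process* $\theta_t^*=X_t^*/\|X_t^*\|$ is a Markov chain on $\Theta$. Let $P$, $P^*$ and $Q$ be the kernels of $\{X_t\}$, $\{X_t^*\}$ and $\{\theta_t^*\}$. A subscript on $E$ or $\Pr$ indicates the initial state. Finally, put

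$$z(\theta,u)=a^*(\theta)+b^*(\theta)u,\qquad w(\theta,u)=\|(z(\theta,u),\theta_1,\ldots,\theta_{p-1})\|.$$

The results and the plan of the proof are in Section 2, two examples are in Section 3, and the proofs are in Section 4.

**2. The total variation method and the main results.** Recall that $\{X_t\}$ is *$V$-uniformly ergodic* if it has a stationary distribution $\Gamma$ with $\int V\,d\Gamma<\infty$ and, for some $M<\infty$ and $\kappa<1$,

$$\Big|P^n\phi(x)-\int\phi\,d\Gamma\Big|\le M\kappa^nV(x)\qquad\text{for all }n,\ x\text{ and }|\phi|\le V.$$

The next three theorems contain Theorems 3.1–3.3 of CP. The first defines the critical constant, and the other two form the main result.

THEOREM 2.1. *The collapsed process is a uniformly ergodic $T$-chain, irreducible with respect to surface measure. If $\Pi$ is its stationary distribution, then*

$$\int_\Theta E|z(\theta,e_1)|^s\,\Pi(d\theta)<\infty,\qquad -1<s\le r_0,\tag{2.1}$$

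*and the constant*

$$\gamma=\log\rho=\int_\Theta E\log w(\theta,e_1)\,\Pi(d\theta)\tag{2.2}$$

*is finite. There is a bounded Borel function $\nu$ such that*

$$Q\nu(\theta)-\nu(\theta)+E\log w(\theta,e_1)=\gamma\qquad\text{for all }\theta\in\Theta.\tag{2.3}$$

THEOREM 2.2. *Suppose $\rho<\rho_1<1$. There are $s>0$, $K<\infty$ and a function $\lambda$ with positive upper and lower bounds such that $V(x)=1+\lambda(x)\|x\|^s$ satisfies*

$$PV(x)\le K+\rho_1^sV(x)\qquad\text{for all }x\in\mathbb R^p.\tag{2.4}$$

*The chain $\{X_t\}$ is $V$-uniformly ergodic.*

THEOREM 2.3. *For every value of $\rho$, the Lyapounov exponent of $\{X_t\}$ is $\log\rho$. More precisely, there is $C<\infty$ such that*

$$\limsup_{\|x\|\to\infty}\Big|\frac1nE_x\log\frac{\|X_n\|}{\|x\|}-\log\rho\Big|\le\frac Cn\qquad\text{for all }n\ge p.\tag{2.5}$$

*If $\rho>1$, then $\{X_t\}$ is transient.*

The proof has four steps.

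STEP 1. A moment bound shows that, with high probability, all coordinates of $X_p$ are comparable to $\langle X_0\rangle$ (Lemma 4.1).

STEP 2. The collapsed process satisfies Doeblin's condition, which gives (2.3) (Lemma 4.2 and Theorem 2.1). Equivalently, $U(x)=\log\|x\|+\nu(x/\|x\|)$ satisfies $P^*U=U+\gamma$.

STEP 3. At large states with comparable coordinates, $P$ and $P^*$ are close in total variation. Hence $W=P^pU$ satisfies $PW-W\to\gamma$ at infinity, in all directions (Lemmas 4.3 and 4.4).

STEP 4. Exponentiating this relation gives Theorem 2.2, and summing it gives (2.5).

The same comparison recovers the moment criterion of CP (their Theorem 3.5), which is not needed for the results above.

THEOREM 2.4. *Let $r>0$ and $E|e_1|^r<\infty$. The following conditions are equivalent:*

(i) *For some function $\lambda$ on $\Theta$ with positive upper and lower bounds,*
$$\sup_\theta E_\theta\big[\lambda(\theta_1^*)w(\theta,e_1)^r\big]/\lambda(\theta)<1.$$

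(ii) $\limsup_n\sup_\theta\big(E_\theta\prod_{t=1}^nw(\theta^*_{t-1},e_t)^r\big)^{1/n}<1$.

*Under either condition, $\{X_t\}$ is $V$-uniformly ergodic for a function $V$ comparable to $\langle x\rangle^r$. In particular, $\Gamma$ has a finite $r$th moment.*

**3. Examples.** In both examples the errors satisfy Assumptions A.1 and A.2.

EXAMPLE 3.1 (Curved thresholds). Divide $\mathbb R^p$ into finitely many Borel cones. On the $j$th cone let

$$a(x)=a_{j0}+\sum_ia_{ji}x_i,\qquad b(x)=\Big(b_{j0}^2+\sum_ib_{ji}^2x_i^2\Big)^{1/2},$$

with all $b_{ji}>0$. Our assumptions hold whatever the shape of the cones. For instance, the regime may depend on whether $\xi_{t-1}^2>\xi_{t-2}^2+\xi_{t-3}^2$. This threshold is a circular cone, which Assumption A.6 of CP excludes.

EXAMPLE 3.2 (Degenerate models of order one). For $p=1$, Assumption A.5 says that $b^*(\pm1)>0$. Some restriction is necessary. If $b^*=0$ and $a^*$ has slopes $1/2$ and $2$ on the two half-lines, then both points of $\Theta$ are absorbing and (2.2) is ambiguous.

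However, Theorems 2.2 and 2.3 remain true whenever the collapsed process is defined, that is, $\max(|a^*|,b^*)>0$ at $\pm1$, and has a unique stationary distribution. We check this at the end of Section 4.

**4. Proofs.** We use three general facts from Meyn and Tweedie (1993).

(F1) If $Q^m(\theta,\cdot)\ge\varphi$ for all $\theta$, for some $m$ and some nonzero measure $\varphi$, then $Q$ has a unique stationary distribution $\Pi$, and $\sup_\theta\|Q^n(\theta,\cdot)-\Pi\|_{TV}$ decays geometrically (Theorem 16.0.2).

(F2) An irreducible aperiodic chain is $V$-uniformly ergodic if $1\le V<\infty$ and $PV\le\beta V+K1_B$ for some $\beta<1$, $K<\infty$ and small set $B$ (Theorems 15.0.1 and 16.0.1).

(F3) A $\mu$-irreducible chain is transient if there are sets $A,B$ of positive $\mu$-measure such that, from each point of $A$, the probability of ever reaching $B$ is less than one (Theorem 8.3.6).

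Let $\mu$ be Lebesgue measure and $\sigma=\min(r_0,1/2)$. The letter $C$ denotes finite constants that do not depend on the initial state. For $N\ge2$ put

$$A_N=\{y:1/N\le|y_i|\le N\text{ for all }i\},\qquad B_N=[-N,N]^p.$$

LEMMA 4.1. *For all $t\ge1$ and all $x$,*

$$E_x|\xi_t|^{-\sigma}\le C^t\langle x\rangle^{-\sigma},\qquad E_x\langle X_t\rangle^\sigma\le C^t\langle x\rangle^\sigma.$$

*The homogeneous process satisfies the same bounds for $x\ne0$, with $\|\cdot\|$ in place of $\langle\cdot\rangle$.*

PROOF. If $-1<s\le r_0$, $\beta\ge0$ and $m=\max(|\alpha|,\beta)>0$, then

$$E|\alpha+\beta e_1|^s\le C_sm^s.\tag{4.1}$$

To see this, scale so that $m=1$. The cases $s\ge0$ and $\beta=0$ are clear. Otherwise the density of $\alpha+\beta e_1$ at $y$ is at most $L/(\beta+|y-\alpha|)$, hence at most $2L$ on $[-1/2,1/2]$. The function $|y|^s$ is integrable on this interval and bounded outside it, so (4.1) follows.

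The ratio $\max(|a(x)|,b(x))/\langle x\rangle$ is bounded above by A.3. It has a positive lower bound, by A.4 and A.5 for large $x$ and by A.1 for bounded $x$. Since $\langle X_1\rangle\le|\xi_1|+\langle x\rangle$, (4.1) with $s=\pm\sigma$ gives the case $t=1$. Induction, using the Markov property and $\langle X_t\rangle\ge|\xi_t|$, gives the rest. The same proof applies to $X_t^*$, because $\max(|a^*(x)|,b^*(x))/\|x\|$ has positive upper and lower bounds. $\square$

We record two consequences. Since $|\xi_t|\le\|X_t\|\le\langle X_t\rangle$, for each fixed $t\ge1$ we have

$$\sup_xE_xe^{\sigma|Y|}<\infty\quad\text{for }Y=\log\frac{\|X_t\|}{\langle x\rangle},\ \ \log\frac{\langle X_t\rangle}{\langle x\rangle}\ \text{ and }\ \log\frac{\|X_t^*\|}{\|x\|}.\tag{4.2}$$

In particular, $X_t$ and $X_t^*$ are almost surely nonzero, and $\|X_t\|\to\infty$ in probability as $\|x\|\to\infty$. Also, Markov's inequality applied to each coordinate gives

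$$\Pr\nolimits_x(X_p/\langle x\rangle\notin A_N)\le CN^{-\sigma},\qquad\Pr\nolimits_\theta(X_p^*\notin A_N)\le CN^{-\sigma},\tag{4.3}$$

for all $x\in\mathbb R^p$ and $\theta\in\Theta$.

LEMMA 4.2. *For each $N$ there is $\varepsilon_N>0$ such that*

$$P^p(x,\cdot)\ge\varepsilon_N\,\mu(\cdot\cap B_N)\ \text{ for }x\in B_N,\qquad(P^*)^p(x,\cdot)\ge\varepsilon_N\,\mu(\cdot\cap A_N)\ \text{ for }x\in A_N.$$

PROOF. Given $X_0=x$, the density of $X_p$ at $y=(y_p,\ldots,y_1)$ is

$$\prod_{t=1}^p\frac1{b(x^{(t)})}f\Big(\frac{y_t-a(x^{(t)})}{b(x^{(t)})}\Big),\qquad x^{(t)}=(y_{t-1},\ldots,y_1,x_1,\ldots,x_{p-t+1}).$$

If $x$ and $y$ lie in $B_N$, so does each $x^{(t)}$. On $B_N$ the functions $|a|$, $b$ and $1/b$ are bounded, so A.1 gives a positive lower bound for the product. For $P^*$, replace $B_N$ by $A_N$, on which $|a^*|$, $b^*$ and $1/b^*$ are bounded by A.4 and A.5. $\square$

Thus $P^n(x,A)>0$ whenever $n\ge p$ and $\mu(A)>0$. So $\{X_t\}$ is $\mu$-irreducible and aperiodic, and each $B_N$ is small.

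PROOF OF THEOREM 2.1. By (4.3) and Lemma 4.2, for all large $N$,

$$(P^*)^{2p}(\theta,\cdot)\ge\tfrac12\varepsilon_N\,\mu(\cdot\cap A_N),\qquad\theta\in\Theta.$$

Projecting onto $\Theta$ gives $Q^{2p}(\theta,\cdot)\ge\varphi_N$, with $\varphi_N$ nonzero and independent of $\theta$. The chain is therefore uniformly ergodic by (F1), and it is a $T$-chain with the constant kernel $\varphi_N$ as continuous component. A set of positive surface measure has positive $\varphi_N$-measure for large $N$, which gives irreducibility. The bound (2.1) follows from (4.1).

By (4.2), $g(\theta)=E\log w(\theta,e_1)=E_\theta\log\|X_1^*\|$ is bounded. Hence $\gamma=\int g\,d\Pi$ is finite and $\nu=\sum_{n\ge0}(Q^ng-\gamma)$ converges uniformly. It satisfies $\nu-Q\nu=g-\gamma$, which is (2.3). $\square$

The next lemma takes the place of all continuity arguments.

LEMMA 4.3. *For each $N$,*

$$\lim_{c\to\infty}\ \sup_{y\in A_N}\|P(cy,\cdot)-P^*(cy,\cdot)\|_{TV}=0.$$

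PROOF. Start both chains at $x=cy$. Their last $p-1$ coordinates agree after one step. Their first coordinates are $a^*(x)+b^*(x)(\alpha+\beta e_1)$ and $a^*(x)+b^*(x)e_1$, where

$$\alpha=\frac{a(x)-a^*(x)}{b^*(x)},\qquad\beta=\frac{b(x)}{b^*(x)}.$$

The distance in question is therefore $\int|\beta^{-1}f((u-\alpha)/\beta)-f(u)|\,du$. Since $b^*(x)\ge c\inf_{A_N}b^*$, A.4 and A.5 give $(\alpha,\beta)\to(0,1)$ uniformly in $y$. The integral then tends to zero. This is clear for continuous $f$ of compact support, and it extends to every $f\in L^1$ by approximation, because the change of variables preserves the $L^1$ norm. $\square$

LEMMA 4.4. *Let $U(x)=\log\|x\|+\nu(x/\|x\|)$ for $x\neq0$, and let $W(x)=E_xU(X_p)$ for all $x$. Then $W(x)-\log\langle x\rangle$ is bounded, and*

$$h=PW-W-\gamma$$

*is bounded and tends to zero as $\|x\|\to\infty$.*

PROOF. The first assertion follows from (4.2). By (2.3) and homogeneity, $P^*U=U+\gamma$. Put

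$$D=PU-P^*U=PU-U-\gamma,$$

so that $h(x)=E_xD(X_p)$. Now $D(X_p)$ is the conditional expectation of $U(X_{p+1})-U(X_p)-\gamma$ given $X_p$. Thus $\sup_xE_xD(X_p)^2<\infty$ by (4.2). It follows that $h$ is bounded, and it remains only to show that $D(X_p)\to0$ in probability as $\|x\|\to\infty$.

For $\|x\|\ge1$, the function $U-\log\|x\|$ has uniformly bounded second moments under $P(x,\cdot)$ and $P^*(x,\cdot)$, again by (4.2). The Cauchy–Schwarz inequality gives

$$D(x)^2=\Big(\int\big(U(v)-\log\|x\|\big)\,(P-P^*)(x,dv)\Big)^2\le C\,\|P(x,\cdot)-P^*(x,\cdot)\|_{TV}.$$

By Lemma 4.3, $D(cy)\to0$ as $c\to\infty$, uniformly for $y\in A_N$. Take $c=\langle x\rangle$ and $y=X_p/\langle x\rangle$. Then (4.3) shows that, for every $\varepsilon>0$,

$$\limsup_{\|x\|\to\infty}\Pr\nolimits_x(|D(X_p)|>\varepsilon)\le CN^{-\sigma}.$$

Let $N\to\infty$. $\square$

PROOF OF THEOREM 2.2. Let $\Delta=W(X_1)-W(x)$. By Lemma 4.4 and (4.2), $E_x\Delta=\gamma+h(x)$ and $\sup_xE_xe^{\sigma|\Delta|}<\infty$. Since $e^v\le1+v+v^2e^{|v|}$, there is a constant $C_0$ such that, whatever the sign of $\gamma$,

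$$E_xe^{s\Delta}\le1+s(\gamma+h(x))+C_0s^2,\qquad|s|\le\sigma/2.\tag{4.4}$$

Choose $s\in(0,\sigma/2]$ with $\gamma+C_0s<\log\rho_1$. The right side of (4.4) is bounded, and for large $\|x\|$ it is at most $1+s\log\rho_1\le\rho_1^s$. So the locally bounded function $V_0=e^{sW}$ satisfies (2.4) for some $K$.

By Lemma 4.4, $\lambda(x)=V_0(x)/\langle x\rangle^s$ has positive upper and lower bounds. Since $0\le\langle x\rangle^s-\|x\|^s\le1$, the function $V(x)=1+\lambda(x)\|x\|^s$ differs from $V_0$ by a bounded amount. It therefore satisfies (2.4) with a larger $K$. As $V(x)\to\infty$ when $\|x\|\to\infty$, (F2) applies with any $\beta\in(\rho_1^s,1)$ and $B=B_N$ for large $N$. $\square$

PROOF OF THEOREM 2.3. For $n\ge p$,

$$E_xU(X_n)=P^{n-p}W(x)=W(x)+(n-p)\gamma+\sum_{t=0}^{n-p-1}E_xh(X_t).$$

Each term of the sum tends to zero as $\|x\|\to\infty$, by Lemma 4.4 and because $\|X_t\|\to\infty$ in probability. Since $U-\log\|\cdot\|$ and $W-\log\langle\cdot\rangle$ are bounded, (2.5) follows.

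Suppose $\gamma>0$, and choose $s\in(0,\sigma/2]$ with $C_0s<\gamma$. By (4.4), $E_xe^{-s\Delta}\le1$ for $x$ outside some $B_N$. Hence $e^{-sW(X_t)}$, stopped on entering $B_N$, is a positive supermartingale. The probability of ever reaching $B_N$ from $x$ is thus at most $Ce^{-sW(x)}$, which is less than one for large $\|x\|$. Apply (F3). $\square$

This completes the proof of the main result.

PROOF OF THEOREM 2.4. With $H(x)=\lambda(x/\|x\|)\|x\|^r$, condition (i) says that $P^*H\le\beta H$ for some $\beta<1$. The product in (ii) is $\|X_n^*\|^r$, so (i) implies (ii) by iteration. Conversely, under (ii) and for $\beta<1$ close to one, $H(x)=\sum_{n\ge0}\beta^{-n}E_x\|X_n^*\|^r$ is homogeneous, is comparable to $\|x\|^r$, and satisfies $P^*H\le\beta H$.

Assume (i) and put $D_H=PH-P^*H$. Both $H(X_1)/\langle x\rangle^r$ and $H(X_1^*)/\langle x\rangle^r$ are dominated by the integrable variable $Z=C(1+|e_1|)^r$. Thus $|D_H(x)|\le C\langle x\rangle^r$, and truncation at any level $M$ gives

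$$|D_H(x)|/\langle x\rangle^r\le M\|P(x,\cdot)-P^*(x,\cdot)\|_{TV}+2E(Z1_{Z>M}).$$

As in Lemma 4.4, Lemma 4.3 and (4.3) now show that $D_H(X_p)/\langle x\rangle^r\to0$ in probability. This ratio and $H(X_p)/\langle x\rangle^r$ are dominated by $C\prod_{t\le p}(1+|e_t|)^r$. Hence $P^pD_H$ is locally bounded and is $o(\langle x\rangle^r)$, and $V_0=P^pH\le C\langle x\rangle^r$.

By (4.3), $V_0/\langle x\rangle^r$ also has a positive lower bound. Since $PV_0\le\beta V_0+P^pD_H$, (F2) applies to $V=1+V_0$. $\square$

PROOF OF EXAMPLE 3.2. Lemma 4.1 and the assertion about $P$ in Lemma 4.2 do not use the second half of A.5. Equation (2.3) is solvable because the $2\times2$ matrix $I-Q$ has rank one, so its range consists of all functions of zero $\Pi$-mean.

The only other point is that $D(x)\to0$ as $|x|\to\infty$ in Lemma 4.4. On a half-line where $b^*>0$ the proof is unchanged. On a half-line where $b^*=0$, the ratio $X_1/|x|$ tends almost surely to the nonzero constant $\alpha=a^*(x/|x|)$, at which $U$ is continuous. Then $D(x)=E_xU(X_1/|x|)-U(\alpha)\to0$, by the uniform integrability in (4.2). $\square$
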